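# Pinning at infinity on nonamenable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henning and Külske constructed height-offset variables for the free and period-two gradient Gibbs measures on regular trees, under a second moment condition. We prove that every invariant gradient field on a nonamenable unimodular quasi-transitive graph has a height-offset variable. Hence every invariant gradient Gibbs measure on such a graph is the gradient of a Gibbs measure, with no assumption of moments, convexity or finite range. On trees we also treat all height-periodic states, invariant or not, and describe the tail structure of their lifts. Counterexamples show that neither nonamenability nor invariance can be dropped from the general theorem.

## 1. Setting and results

### Definitions

Let $G=(V,E)$ be an infinite, connected, locally finite graph, with root $o$ and balls $B_n$ around $o$. Let $P$ be the simple random walk kernel and $\rho$ its spectral radius. We call $G$ *nonamenable* if $\rho<1$. The $(d+1)$-regular tree $\mathbb T_d$, $d\ge2$, has $\rho=2\sqrt d/(d+1)$.

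Heights take values in $S=\mathbb Z$ or $S=\mathbb R$. A *gradient field* $\nu$ is the law of a random element of $S^V$ modulo constants. We represent it by a field $X$ with $X_o=0$. For finite $\Lambda$, put
$$\mathcal G_\Lambda=\sigma(X_u-X_v:u,v\notin\Lambda),\qquad \mathcal G=\bigcap_\Lambda\mathcal G_\Lambda .$$
We call $\mathcal G$ the *gradient tail*.

A *height-offset variable* (HOV) for $\nu$ is a tail-measurable function $H:S^V\to\mathbb R\cup\{\infty\}$ such that $H(\omega+a)=H(\omega)+a$ for all $a\in S$, and $H(X)$ is a.s. finite [Sh, HK]. Taking integer parts if necessary, we may assume that its finite values lie in $S$.

Let $\gamma=(\gamma_\Lambda)$ be any specification on $S^V$ that commutes with adding constants. The field $\nu$ is a *gradient Gibbs measure* (GGM) if resampling $X$ by any $\gamma_\Lambda$ preserves its law modulo constants. A *lift* of $\nu$ is a Gibbs measure for $\gamma$ whose gradient has law $\nu$. Extremality is equivalent to triviality of the tail, which for a GGM means triviality of $\mathcal G$.

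The main examples on trees are the *height-periodic states* [KS, HK2]. Let $Q:\mathbb Z\to(0,\infty)$ be symmetric and summable, and let $\gamma$ have edge weights $Q(\omega_u-\omega_v)$. For $q\ge1$, put
$$\bar Q(c)=\sum_{j\equiv c \bmod q}Q(j).$$
Sample $s\in\mathbb Z_q^V$ from any Gibbs measure $\bar\mu$ with edge weights $\bar Q$. Given $s$, sample the increments $X_v-X_u$ independently, with law proportional to $Q$ on the residue class $s_v-s_u$. This defines a GGM, because the factors $\bar Q$ cancel in its conditional probabilities. The case $q=1$ is the *free state*.

### Previous results

Henning and Külske [HK, Theorems 2 and 3] consider $\mathbb T_d$ with $q\le2$, $\bar\mu$ a Markov chain, and $\sum j^2Q(j)<\infty$. They show that the spherical averages of the heights converge to an HOV with a smooth positive density. The resulting lift is neither translation invariant nor extremal, and for $q=1$ it is not a Markov chain. Its root height has exponential tails if $Q$ does. They note that their martingale argument fails in general for $q\ge3$.

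For the homomorphism model $Q=1_{\{\pm1\}}$, Lammers and Toninelli [LT] prove by log-concavity that all GGMs on trees of minimum degree at least three are liftable. Jahnel, Külske and Rozikov [JKR] deduce that the homogeneous periodic states of that model, and all their lifts, are non-extremal. The recent localisation theorems [HS, AB] treat heights pinned to zero on leaves, rather than the lifting of a given GGM.

### New results

**Theorem 1 (all invariant fields).** Let $G$ be nonamenable, and let $\Gamma$ be a closed unimodular group of automorphisms with finitely many orbits on $V$. Every $\Gamma$-invariant gradient field has $S$-valued HOVs $(m_v)_{v\in V}$ such that the field
$$Y_v=X_v-m_v(X)$$
is $\Gamma$-invariant jointly with $\nabla X$. In particular, **every $\Gamma$-invariant GGM has a lift**, namely the law of $X-m_o(X)$.

Suppose also that $\Gamma$ is transitive, and let $\eta$ be the increment along a uniformly chosen edge at $o$. Then the root height $Y_o$ of this lift satisfies
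$$\mathbb E|Y_o|^p\le C_{p,\rho}\,\mathbb E|\eta|^p\quad(0<p<\infty),\qquad 
\mathbb E\operatorname{Var}(Y_o\mid\mathcal G)\le\frac{\mathbb E\eta^2}{2(1-\rho)}. \tag{1}$$

This covers all Cayley graphs of finitely generated nonamenable groups. On $\mathbb T_d$, one can take the full automorphism group, the translation group $\mathbb Z_2^{*(d+1)}$, or any finite-index subgroup of the latter.

Spherical averages cannot give this result. For the free state with $Q(j)=(1+j^2)^{-1}$, the difference of consecutive averages converges in law to a Cauchy variable.

Write $\operatorname{br}T$ for the branching number of a tree $T$ [LP].

**Theorem 2 (all periods, no moments).** On a tree of bounded degree with $\operatorname{br}T>1$, every height-periodic state has an HOV and a lift. Here $q$, $Q$ and $\bar\mu$ are arbitrary. For $q=1$ the degree bound is unnecessary.

Say that $\nu$ *spreads* if $\sup_x\mathbb P(|X_{v_n}-x|\le1)\to0$ along some sequence of vertices $v_n$.

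**Theorem 3 (structure of all lifts).**

(a) Let $\nu$ be a spreading GGM as in Theorem 1, or any height-periodic state on $\mathbb T_d$. Then $\mathcal G$ is atomless, and so is the tail of every lift. Thus neither $\nu$ nor any lift is extremal, or even a countable mixture of extremal measures. No lift is invariant under an automorphism group with finitely many orbits.

(b) Every extremal translation-invariant GGM on $\mathbb T_d$ has an extremal translation-invariant lift.

**Theorem 4 (sharpness).**

(a) Every amenable transitive graph carries an automorphism-invariant integer gradient field with no HOV.

(b) For every $d\ge2$ and $\beta>0$, the SOS model $Q(j)=e^{-\beta|j|}$ on $\mathbb T_d$ has a GGM with no lift.

(c) If $\operatorname{br}T=1$, then the free state of some $Q$ on $T$ has no lift.

So a unimodular transitive graph is nonamenable if and only if all its invariant gradient fields have HOVs. Likewise, $\operatorname{br}T>1$ if and only if all free states on $T$ are liftable.

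Finally, the finer conclusions of [HK] extend to every period. Let $A_r(\omega)$ be the average of $\omega$ over the sphere of radius $r$.

**Theorem 5.** Consider a height-periodic state on $\mathbb T_d$, with $q$ arbitrary, $\bar\mu$ a Markov chain, and $\sum j^2Q(j)<\infty$. Then
$$H(\omega)=\lim_r\big(A_r(\omega)-\mathbb EA_r(X)\big)$$
is an HOV, with convergence a.s. and in $L^2$ at $\omega=X$. The variable $H(X)$ has a strictly positive real-analytic density. The law $\mu^H$ of $X-\lfloor H(X)\rfloor$ is not a tree-indexed Markov chain. If $\sum e^{tj}Q(j)<\infty$ for $|t|<R$, then $\mu^H(|\omega_o|\ge x)=O(e^{-ax})$ for every $a<(d+1)R$.

For $q\le2$ the centring vanishes. Theorems 3 and 5 therefore contain [HK, Theorems 2 and 3].

**Method.** We reconstruct the bounded variables $e^{i\theta X_v}$ from distant heights and then let $\theta\to0$. For invariant fields we use the spectral measure of an invariant process, as in [BV]. The key point is that its part outside $[-\rho,\rho]$ is determined by the tail. This is analogous to Szegő–Kolmogorov prediction theory, and to results of Hayes and Seward on Koopman representations and entropy (see [Bo]). Theorem 2 uses a second moment argument of Kesten–Stigum type, applied to a variant of Biggins' complex additive martingale [Bi].

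## 2. A Fourier criterion

Choose vertices $w_n\notin B_n$. For $v\in V$, take a regular conditional law of $X_v-X_{w_n}$ given
$$(X_u-X_{w_n})_{u\notin B_n}=(\omega_u-\omega_{w_n})_{u\notin B_n}.$$
Translate it by $\omega_{w_n}$ and call the result $\pi^v_n(\omega)$. This probability measure depends only on $\omega$ outside $B_n$. Adding $a$ to $\omega$ translates it by $a$.

If $\pi_n^v(\omega)$ converges weakly to a probability measure, let $m_v(\omega)$ be the smallest median of the limit. Otherwise put $m_v(\omega)=\infty$. Then $m_v$ is an HOV as soon as $m_v(X)$ is a.s. finite.

For a GGM we can, and do, take $\pi_n^v(\omega)$ to be the marginal at $v$ of $\gamma_{B_n}(\cdot\mid\omega)$. Then **$m_v$ depends only on $\gamma$**, and not on $\nu$.

We recall why a GGM has a lift if and only if it has an HOV; compare [Sh, LT, HK]. If $H$ is an $S$-valued HOV, the map $\omega\mapsto\omega-H(\omega)$ depends only on the gradient and commutes with resampling in finite sets. So the law of $X-H(X)$ is a lift. Conversely, under any lift, $\pi_n^o$ converges weakly a.s. by reverse martingale convergence. So $m_o$ is an HOV.

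Define
$$\delta_v(\theta)=\sup_n\ \operatorname{dist}_{L^2}\Big(e^{i\theta X_v},\ \operatorname{span}\{e^{i\theta X_u}:u\notin B_n\}\Big)^2 .$$

**Lemma 6.** Suppose that $\delta_v(\theta)\to0$ as $\theta\to0$. Then $m_v$ is an HOV. The conditional law of $Y_v=X_v-m_v(X)$ given $\mathcal G$ has smallest median $0$, and this property determines $m_v$ a.s. among HOVs. Moreover, for $t>0$,
$$\mathbb P(|Y_v|\ge2/t)\le4\sup_{|\theta|\le t}\delta_v(\theta). \tag{2}$$

*Proof.* Write $\pi_n=\pi_n^v(X)$, with characteristic function $\hat\pi_n$. Fix $\theta$. Let $U$ be uniform on the unit circle and independent of $X$, and put $f_u=Ue^{i\theta X_u}$. The $\sigma$-fields
$$\mathcal A_n=\mathcal G_{B_n}\vee\sigma(f_u:u\notin B_n)=\mathcal G_{B_n}\vee\sigma(f_{w_n})$$
decrease. Since $f_{w_n}$ is independent of $X$,
$$\mathbb E[f_v\mid\mathcal A_n]=f_{w_n}\,\mathbb E[e^{i\theta(X_v-X_{w_n})}\mid\mathcal G_{B_n}]=U\hat\pi_n(\theta).$$
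Hence $\hat\pi_n(\theta)$ converges a.s. to a limit $g(\theta)$. Conditional expectation is the best $L^2$ approximation, so $1-\mathbb E|\hat\pi_n(\theta)|^2\le\delta_v(\theta)$.

By Fubini's theorem, almost surely $\hat\pi_n\to g$ Lebesgue-a.e. On this event, for every $h\in L^1(\mathbb R)$,
$$\int\hat h\,d\pi_n=\int h\hat\pi_n\,d\theta\longrightarrow\int hg\,d\theta .$$
The functions $\hat h$ are dense in $C_0(\mathbb R)$. So $\pi_n$ converges vaguely to a subprobability measure $\pi$, with $\hat\pi=g$ a.e. Consequently
$$1-\mathbb E|\hat\pi(\theta)|^2\le\delta_v(\theta)\quad\text{for a.e. }\theta. \tag{3}$$
The left side is continuous. Letting $\theta\to0$ gives $\mathbb E[\pi(\mathbb R)^2]=1$. Thus $\pi$ is a.s. a probability measure, the convergence is weak, and $m_v$ is an HOV.

The variable $m_v(X)-X_{w_n}$ is $\mathcal G_{B_n}$-measurable. So the conditional law of $Y_v$ given $\mathcal G_{B_n}$ is $\pi_n$ translated by $-m_v(X)$. In the limit, its conditional law given $\mathcal G$ is the same translate of $\pi$, which has smallest median $0$. The difference of two HOVs is $\mathcal G$-measurable, and this gives uniqueness.

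Let $Y_v'$ be a conditionally independent copy of $Y_v$ given $\mathcal G$, and put $D_v=Y_v-Y_v'$. Since $0$ is a conditional median,
$$\mathbb P(|Y_v|\ge x)\le2\,\mathbb P(|D_v|\ge x),\qquad x>0. \tag{4}$$
The characteristic function of $D_v$ is $\mathbb E|\hat\pi|^2$. Now (2) follows from (3), (4) and the standard inequality
$$\mathbb P(|D_v|\ge2/t)\le \frac1t\int_{-t}^t\big(1-\mathbb Ee^{i\theta D_v}\big)\,d\theta.\qquad\square$$

## 3. Invariant fields

Let $G$ and $\Gamma$ be as in Theorem 1, and let $O$ be a set of orbit representatives. The mass-transport principle [LP, §8.2] provides weights $a_u>0$, with $\sum_{u\in O}a_u=1$, such that
$$\sum_{u\in O}\frac{a_u}{\deg u}\sum_{x\in V}F(u,x)=\sum_{u\in O}\frac{a_u}{\deg u}\sum_{x\in V}F(x,u). \tag{5}$$
This holds for every diagonally $\Gamma$-invariant $F\ge0$, and hence also for complex invariant $F$ of finite range.

**Lemma 7.** Let $(f_v)_{v\in V}$ be vectors in a complex Hilbert space $\mathcal H$, with $\Gamma$-invariant Gram kernel $K(u,v)=\langle f_u,f_v\rangle$. Put
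$$\mathcal H_n=\overline{\operatorname{span}}\{f_v:v\notin B_n\},\qquad \mathcal H_\infty=\bigcap_n\mathcal H_n .$$
Then
$$\sum_{u\in O}a_u\operatorname{dist}(f_u,\mathcal H_\infty)^2\le\frac1{2(1-\rho)}\sum_{u\in O}a_u\sum_vP(u,v)\|f_u-f_v\|^2. \tag{6}$$

*Proof.* Give $\mathcal H^O$ the inner product weighted by $(a_u)$, and set
$$\xi_k=\Big(\sum_xP^k(u,x)f_x\Big)_{u\in O}.$$
Apply (5) to $F(u,x)=\deg(u)P^k(u,x)\sum_yP^l(u,y)K(x,y)$. Since $\deg(u)P^k(u,x)=\deg(x)P^k(x,u)$, we obtain
$$\langle\xi_k,\xi_l\rangle=\langle\xi_0,\xi_{k+l}\rangle=:c_{k+l}.$$
The sequence $(c_k)$ is therefore real, and its Hankel matrix is positive semidefinite. It is bounded, because there are finitely many orbits. By Hamburger's theorem, $c_k=\int\lambda^k\,d\tau(\lambda)$ for a finite positive measure $\tau$. Boundedness forces $\tau$ to be supported on $[-1,1]$. The map $\lambda^k\mapsto\xi_k$ extends to an isometry $J:L^2(\tau)\to\mathcal H^O$.

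We claim that every component of $J1_{\{|\lambda|>\rho\}}$ lies in $\mathcal H_\infty$. Fix $n$, and let $\zeta\in\mathcal H^O$ have all its components orthogonal to $\mathcal H_n$. The complex measure $\tau_\zeta=\overline{J^*\zeta}\,\tau$ has moments
$$\int\lambda^k\,d\tau_\zeta=\langle\xi_k,\zeta\rangle=\sum_{u\in O}a_u\sum_{x\in B_n}P^k(u,x)\langle f_x,\zeta_u\rangle=O(\rho^k).$$
Here we used $P^k(u,x)\le\sqrt{\deg x/\deg u}\,\rho^k$.

Expanding at infinity shows that the Cauchy transform $\int(z-\lambda)^{-1}d\tau_\zeta(\lambda)$ extends holomorphically to $\{|z|>\rho\}$. So it has no jump across the real axis there. By Stieltjes inversion, $\tau_\zeta$ vanishes outside $[-\rho,\rho]$. Hence $\langle J1_{\{|\lambda|>\rho\}},\zeta\rangle=0$, which proves the claim.

Since $J1=(f_u)_{u\in O}$, the left side of (6) is at most
$$\|J1_{[-\rho,\rho]}\|^2=\tau([-\rho,\rho])\le\frac1{1-\rho}\int(1-\lambda)\,d\tau=\frac{c_0-c_1}{1-\rho}.$$
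Finally, (5) gives $\sum_{u\in O}a_u\sum_vP(u,v)\|f_v\|^2=c_0$. So the double sum in (6) equals $2(c_0-c_1)$. $\square$

### Proof of Theorem 1

*Existence.* The vectors $f_v=e^{i\theta X_v}\in L^2$ have the invariant Gram kernel $\mathbb Ee^{i\theta(X_u-X_v)}$. Also $\delta_v(\theta)=\operatorname{dist}(f_v,\mathcal H_\infty)^2$, which depends only on the orbit of $v$. Lemma 7 gives
$$\sum_{u\in O}a_u\delta_u(\theta)\le\frac1{1-\rho}\sum_{u\in O}a_u\sum_vP(u,v)\,\mathbb E\big[1-\cos\theta(X_v-X_u)\big].$$
The right side tends to $0$ as $\theta\to0$, by bounded convergence. By Lemma 6, every $m_v$ is an HOV.

*Invariance.* For $g\in\Gamma$, write $(g\omega)_v=\omega_{g^{-1}v}$. Both $\nu$ and $\mathcal G$ are $g$-invariant. So $\omega\mapsto m_{gv}(g\omega)$ is an HOV with the median property that characterises $m_v$. The two agree a.s., and therefore $(\nabla X,Y)$ is invariant.

*Moments.* Let $\Gamma$ be transitive. Let $X'$ be a conditionally independent copy of $X$ given $\mathcal G$, with associated field $Y'$. The field $D=Y-Y'$ is invariant. The differences $m_u(X)-m_v(X)$ are $\mathcal G$-measurable, so they agree in the two copies. Hence $\nabla D=\nabla X-\nabla X'$.

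For $u\notin B_n$, the variable $D_u$ is measurable with respect to $\mathcal J_n=\mathcal G_{B_n}\vee\mathcal G'_{B_n}$. For bounded measurable $\varphi_1,\varphi_2$, conditional independence gives
$$\mathbb E[\varphi_1(Y_o)\varphi_2(Y'_o)\mid\mathcal J_n]=\mathbb E[\varphi_1(Y_o)\mid\mathcal G_{B_n}]\;\mathbb E[\varphi_2(Y_o')\mid\mathcal G'_{B_n}].$$
This converges to $\mathbb E[\varphi_1(Y_o)\mid\mathcal G]\,\mathbb E[\varphi_2(Y_o)\mid\mathcal G]$. So $D_o$ is conditionally symmetric given $\bigcap_n\mathcal J_n$.

For a bounded odd function $\psi$, the vectors $f_v=\psi(D_v)$ therefore satisfy $f_o\perp\mathcal H_\infty$. If $o'$ is a uniform neighbour of $o$, Lemma 7 gives
$$\mathbb E\psi(D_o)^2\le\frac{\mathbb E\big(\psi(D_o)-\psi(D_{o'})\big)^2}{2(1-\rho)}. \tag{7}$$
Take $\psi(x)=\operatorname{sgn}(x)(|x|\wedge L)^{p/2}$, and note that $D_{o'}-D_o=\eta-\eta'$.

For $p\le2$ we have $|\psi(x)-\psi(y)|^2\le2^{2-p}|x-y|^p$. Letting $L\to\infty$ gives
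$$\mathbb E|D_o|^p\le \frac{2^{1-p}}{1-\rho}\,\mathbb E|\eta-\eta'|^p. \tag{8}$$

For $p>2$ we have
$$|\psi(x)-\psi(y)|^2\le\tfrac{p^2}4|x-y|^2\big((|x|\wedge L)^{p-2}+(|y|\wedge L)^{p-2}\big).$$
Apply Hölder's inequality and invariance in (7), then let $L\to\infty$. This gives
$$\|D_o\|_p\le \frac{p}{2\sqrt{1-\rho}}\,\|\eta-\eta'\|_p .$$

Together with (4), these bounds prove the first inequality in (1). The second follows from (8) with $p=2$, because $\mathbb ED_o^2=2\,\mathbb E\operatorname{Var}(Y_o\mid\mathcal G)$ and $\mathbb E(\eta-\eta')^2\le2\,\mathbb E\eta^2$. $\square$

## 4. Proof of Theorem 2

Every $\bar\mu$ is a mixture of extremal Gibbs measures, and these are tree-indexed Markov chains [G, Theorems 7.26 and 12.6]. Since $m_o$ depends only on $\gamma$, it suffices to prove that $m_o(X)$ is a.s. finite when $\bar\mu$ is a Markov chain.

Let $\Delta$ be the maximum degree, and put $\alpha=\frac12(\min\bar Q/\max\bar Q)^\Delta$. For $q=1$, put $\alpha=1/2$. The single-site Gibbs kernels show that the transition matrices of $\bar\mu$ satisfy
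$$P_{uv}(a,b)\ge\alpha/q. \tag{9}$$
Let $\phi_c$ be the characteristic function of the increment law on the class $c\in\mathbb Z_q$. Set
$$\varepsilon=\max_c|\phi_c(\theta)-1|,\qquad \kappa=3\varepsilon/\alpha .$$
Then $\kappa\to0$ as $\theta\to0$. Assume that $\kappa\le1/2$.

Fix a vertex $w$. For $u$ on the path from $o$ to $w$, let
$$h_{u,w}(a)=\mathbb E[e^{i\theta(X_w-X_u)}\mid s_u=a].$$
We claim that there are nonzero constants $c_{u,w}$ such that
$$h_{u,w}=c_{u,w}(1+r_{u,w}),\qquad\|r_{u,w}\|_\infty\le\kappa,\qquad |c_{u,w}|\ge(1-\kappa)|c_{v,w}|, \tag{10}$$
where $v$ is the successor of $u$ on the path.

Start from $h_{w,w}=c_{w,w}=1$ and induct towards $o$. Let $\bar r$ be the uniform average of $r_{v,w}$. By (9),
$$h_{u,w}(a)=\sum_bP_{uv}(a,b)\phi_{b-a}(\theta)h_{v,w}(b)=c_{v,w}\big(1+\alpha\bar r+e(a)\big),$$
where
$$|e(a)|\le(1-\alpha)\kappa+\varepsilon(1+\kappa)\le\kappa(1-\alpha/2)\le\kappa\,|1+\alpha\bar r| .$$
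So (10) holds with $c_{u,w}=c_{v,w}(1+\alpha\bar r)$.

If $u$ has depth $k$, then (10) gives $|\mathbb Ee^{i\theta X_w}|\ge(1-\kappa)^{k+1}|c_{u,w}|$. Put
$$Z_w=e^{i\theta X_w}/\mathbb Ee^{i\theta X_w}.$$
Suppose that the last common ancestor $u$ of $w$ and $w'$ has depth $k$. Conditioning on $s_u$ gives
$$|\mathbb E Z_w\overline{Z_{w'}}|\le(1+\kappa)^2(1-\kappa)^{-2k-2}. \tag{11}$$

Since $\operatorname{br}T>1$, there are $\lambda>1$ and a unit flow $\vartheta$ from $o$ to infinity with $\vartheta(u)\le C\lambda^{-|u|}$, where $|u|$ is the depth of $u$. Let
$$W_n=\sum_{|w|=n}\vartheta(w)Z_w,$$
so that $\mathbb EW_n=1$. The pairs whose last common ancestor has depth $k$ carry total weight at most $\sum_{|u|=k}\vartheta(u)^2\le C\lambda^{-k}$. Since $e^{i\theta X_o}=1$, (11) yields
$$\delta_o(\theta)\le\sup_n\mathbb E|W_n-1|^2\le C\sum_{k\ge0}\lambda^{-k}\Big[(1+\kappa)^2(1-\kappa)^{-2k-2}-1\Big]. \tag{12}$$
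The right side tends to $0$ with $\kappa$, by dominated convergence. Lemma 6 finishes the proof. $\square$

## 5. Proof of Theorem 3

(a) First, the family $(Y_v)_{v\in V}$ is tight. In the setting of Theorem 1 this follows from invariance. For periodic states on $\mathbb T_d$, the bound (12) is uniform over the choice of root and over the Markov chain $\bar\mu$. So (2) gives a uniform tail bound. This bound passes to mixtures because $m_v$ depends only on $\gamma$.

Next, every periodic state spreads. Given $s$, the variable $X_v$ is a sum of independent terms. At least $|v|/q$ of them share one of $q$ fixed nondegenerate laws. So its concentration function tends to $0$ as $|v|\to\infty$, uniformly in $s$.

Suppose that $A$ is an atom of $\mathcal G$. On $A$, each difference $m_v(X)-m_o(X)$ is a.s. a constant $c_v$, and so
$$X_v=c_v+Y_v-Y_o\quad\text{a.s. on }A.$$
By tightness, there is an $L$ with $\mathbb P(|X_v-c_v|\le L)\ge\mathbb P(A)/2$ for all $v$. This contradicts spreading.

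The tail of any lift contains $\mathcal G$, so it is atomless too. If a lift were invariant under a group with finitely many orbits, its heights would form a tight family. Then $(X_v)$ would be tight, again contradicting spreading.

(b) By extremality, each $m_u(X)-m_v(X)$ is a.s. constant. For adjacent $u,v$, some translation exchanges $u$ and $v$. By the joint invariance in Theorem 1, this constant equals its negative, so it is zero. Hence the lift $X-m_o(X)$ equals the invariant field $Y$. Its tail is contained in $\mathcal G$ up to null sets, and is therefore trivial. $\square$

## 6. Proof of Theorem 4

### Part (a)

Let $\tilde P=(I+P)/2$. The sequence $\tilde P^n(o,o)$ is nonincreasing, and it decays subexponentially because $\rho=1$. Hence
$$\limsup_n\tilde P^{2n+1}(o,o)/\tilde P^{2n}(o,o)=1.$$
Apply $\tilde P^n$ to an i.i.d. standard Gaussian field. The result is invariant and finitely dependent, with covariance $\tilde P^{2n}$. Along a subsequence of $n$, all its nearest-neighbour correlations tend to $1$.

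Taking indicators of positivity, we obtain independent, invariant, finitely dependent fields $I^1,I^2,\dots$ with Bernoulli$(1/2)$ marginals, such that $\mathbb P(I^j_u\ne I^j_v)\le2^{-j}$ on every edge. By Borel–Cantelli,
$$X_v=\sum_j(I_v^j-I_o^j)$$
defines an invariant integer gradient field.

Suppose that $H$ is an integer-valued HOV. Put $Z=\sum_{j\le n}I^j$ and write $X=Z-Z_o+Z'$, where $Z'$ is independent of $Z$. Then
$$H(X)=H(Z+Z')-Z_o.$$
The field $Z$ is finitely dependent, and hence tail trivial. So, given $Z'$, the term $H(Z+Z')$ is a.s. constant. Since $Z_o$ is binomial, $\mathbb P(H(X)=k)\le Cn^{-1/2}$ for all $k$ and $n$. This is impossible.

### An obstruction

For (b) and (c) we use the following observation.

> Suppose that $X$ can be coupled with random finite sets $F_k\ni o$ so that the law of $\nabla(X+1_{F_k})$ tends to $\nu$ in total variation. Then $\nu$ has no HOV.

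Indeed, if $H$ is an HOV, then $\Phi(\omega)=\omega_o-H(\omega)$ is a function of the gradient, and $\Phi(X+1_{F_k})=\Phi(X)+1$. So the finite variables $\Phi(X)$ and $\Phi(X)+1$ would have the same law.

### Part (b)

We adapt the flow measures that [LT] use for monotone functions. Properly colour the edges of $\mathbb T_d$ with $d+1$ colours, and pair up the colours, leaving at most one unpaired. This partitions the edges into bi-infinite lines $L_1,L_2,\dots$ and a possibly empty matching. Orient each line.

Take independent increments. On the oriented edges of $L_j$, use the law
$$p_j(x)\propto\exp\big(-\beta|x|+\beta(1-2^{-j})x\big).$$
On the matching, use the law proportional to $e^{-\beta|x|}$. The linear terms telescope along each line, so this is an SOS gradient Gibbs measure. Since $p_j$ is unimodal, its total variation distance from a unit translate is $p_j(0)\le\beta2^{-j}$.

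Fix $k$. Outside a large ball, the lines $L_1,\dots,L_k$ consist of $2k$ disjoint rays pointing away from $o$. On each ray, delete one of the first $N$ edges, chosen uniformly and independently of everything else. Also delete all edges of the lines $L_j$ with $j>k$. Let $F_k$ be the component of $o$.

The set $F_k$ is finite. Otherwise it would contain an infinite path from $o$. This path would use infinitely many non-matching edges, and hence infinitely many edges of one line $L_j$ with $j\le k$. It would then contain one of the $2k$ rays, including its deleted edge.

Adding $1_{F_k}$ shifts the increments on the boundary edges of $F_k$ by $\pm1$. These edges are of two kinds.

* There are at most two on each $L_j$ with $j>k$, since $F_k$ meets such a line in at most one vertex. Given $F_k$, omitting these shifts changes the law by at most $2\beta2^{-k}$ in total variation.
* The others are the chosen edges on those rays whose starting points are connected to $o$. This set of rays is deterministic. On each such ray, shifting a uniformly chosen edge produces a law whose density is an average of $N$ i.i.d. mean-one variables, of the form $p_j(\eta_e\mp1)/p_j(\eta_e)$. Here $\eta_e$ is the increment along $e$. The average tends to $1$ in $L^1$ as $N\to\infty$.

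Choosing $N=N(k)$ large enough gives the obstruction.

### Part (c)

Label the edges independently, using the label $j\ge1$ with probability $2^{-j}$. Let $F_k$ be the component of $o$ after the edges labelled $k$ are deleted. Lyons' theorem $p_c(T)=1/\operatorname{br}T$ [LP] shows that $F_k$ is a.s. finite. Write $\partial F_k$ for its edge boundary, and choose $N_k\ge k$ with
$$\mathbb E\min\big(1,|\partial F_k|/N_k\big)\le1/k .$$
Let $Q=\sum_j2^{-j}\operatorname{Unif}\{-N_j,\dots,N_j\}$. This is positive, symmetric and summable.

The free state is obtained by giving each edge labelled $j$ an independent uniform increment in $\{-N_j,\dots,N_j\}$. Every edge of $\partial F_k$ has label $k$. So adding $1_{F_k}$ changes the gradient law by at most $1/k$ in total variation, and the obstruction applies. $\square$

## 7. Proof of Theorem 5

Let $n_0=1$ and $n_k=(d+1)d^{k-1}$ for $k\ge1$. Orient the edges away from $o$. Let $|e|$ be the depth of the endpoint of $e$, and $\eta_e$ the increment along $e$. Then
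$$A_r(X)=\sum_{|e|\le r}\eta_e/n_{|e|}.$$
Write $\eta_e=b_e+\xi_e$, where $b_e=\mathbb E[\eta_e\mid s]$. We show that $H(X)=M+N$, where
$$M=\sum_{k\ge1}M_k,\qquad M_k=\frac1{n_k}\sum_{|e|=k}(b_e-\mathbb Eb_e),\qquad N=\sum_{k\ge1}\frac1{n_k}\sum_{|e|=k}\xi_e .$$

*The term $M$.* Reveal $s$ in breadth-first order. The $b_e$ are uniformly bounded. By (9), revealing a spin at depth $j\le k$ changes the conditional mean of $M_k$ by at most $C(1-\alpha)^{k-j}/n_j$. The squares of these bounds sum to
$$C^2\sum_{j\le k}(1-\alpha)^{2(k-j)}/n_j\le C'z^{2k}$$
for some $z\in(0,1)$. Hence $\|M_k\|_2=O(z^k)$, and $M$ converges a.s. and in $L^2$. The Azuma–Hoeffding bound gives $\mathbb Ee^{tM_k}\le e^{C't^2z^{2k}}$. Hölder's inequality, with exponents proportional to $z^{-k}$, then gives $\mathbb Ee^{tM}<\infty$ for all real $t$.

*The term $N$.* Given $s$, the $\xi_e$ are independent and centred. Their laws belong to a fixed finite family of nondegenerate laws with finite variance. Since $\sum_k1/n_k<\infty$, the series $N$ converges a.s. and in $L^2$. So $H$, set to $\infty$ where the limit does not exist, is an HOV.

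*Concentration.* Under the exponential moment assumption, fix $R'<R$. Then $\mathbb E[e^{t\xi_e}\mid s]\le e^{Ct^2}$ for $|t|\le R'$. So $\mathbb E[e^{tN}\mid s]$ is bounded uniformly in $s$ for $|t|\le(d+1)R'$. Thus $\mathbb Ee^{tH(X)}<\infty$ for $|t|<(d+1)R$. The root height under $\mu^H$ is $-\lfloor H(X)\rfloor$, and Markov's inequality gives the tail bound.

*The density.* Split $H=H'+H''$, where $H'$ is the centred limit over one branch at $o$ and $H''$ is that over the remaining branches. The arguments above apply to each part. Given $s$, the variables $H'(X)$ and $H''(X)$ are independent.

We now use the Fourier estimate of [HK]. There are $c,t_0>0$ such that $|\mathbb E[e^{it\xi_e}\mid s]|\le e^{-ct^2}$ for $|t|\le t_0$. For large $|t|$, keep only the factors from the first level $k$ with $n_k\ge|t|/t_0$. This bounds the conditional characteristic functions of both $H'(X)$ and $H''(X)$ by $Ce^{-c'|t|}$, uniformly in $s$.

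Both conditional densities are therefore real analytic, and so positive almost everywhere. Their convolution is positive everywhere. Averaging over $s$ shows that $H(X)$ has a strictly positive density. It is real analytic by the same Fourier bound.

*Failure of the Markov chain property.* The pair $(H'(X),H''(X))$ has an a.e. positive density on $\mathbb R^2$. The measure $\mu^H(\cdot\mid\omega_o=0)$ is the law of $X$ conditioned on $0\le H(X)<1$. Under this measure, the support of $(H',H'')$ is the strip $\{0\le x+y\le1\}$, which is not a product set. So $H'$ and $H''$ are not independent.

Under a tree-indexed Markov chain, the branches at $o$ are independent given $\omega_o$. Hence $\mu^H$ is not such a chain. $\square$
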